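\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\vN}{\mathsf{N}}
\newcommand{\vE}{\mathsf{E}}
\newcommand{\vS}{\mathsf{S}}
\newcommand{\vW}{\mathsf{W}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\crefname{thm}{Theorem}{Theorems}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The factorization and face theorems]{Short proofs of the factorization and face theorems for veering triangulations}
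\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landry, Minsky and Taylor proved that the veering polynomial of a veering triangulation $\tau$ is its taut polynomial times explicit binomials. They also proved that the classes carried by $\tau$ fill out the cone over a face of the Thurston norm ball, and that this face is fibered exactly when $\tau$ is layered. We give short, self-contained proofs of both theorems. The first comes from one identity between determinants. The second comes from comparing the signs of two cocycles on triples of cusps, and needs neither isotopies of surfaces nor virtual specialness.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Veering triangulations first appeared in Agol's work on pseudo-Anosov mapping tori \cite{Ago11}, and nonlayered examples were found soon afterwards \cite{HRST}. In \cite{LMT}, Landry, Minsky and Taylor attached two polynomials and a cone of homology classes to an arbitrary veering triangulation. Most of their paper goes into two theorems, one relating the polynomials and one identifying the cone. Here we give new and independent proofs of the two. The ideas are as follows.

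$\bullet$ The matrix defining the taut polynomial annihilates a signed incidence matrix of the dual graph. The maximal minors of the two matrices are therefore proportional, and those of the incidence matrix are easy to understand.

$\bullet$ The cusps of the universal cover are circularly ordered, and the Euler class is a multiple of the orientation cocycle of this order. So if the Euler class computes the norm of a class, every ideal triangle of a norm-minimizing surface is positively oriented. We show that each closed transversal is represented by a cocycle which is nonnegative on positively oriented triples. It follows that the transversal meets the surface nonnegatively.

We now state the theorems. Full definitions are in \Cref{sec:background,sec:polys}.

\subsection{The veering and taut polynomials}
Let $\tau$ be a veering triangulation of $M$, and put $G=H_1(M;\Z)/\text{torsion}$. Let $V_\tau,\Theta_\tau\in\Z[G]$ be the veering and taut polynomials. Let $k_1,\dots,k_r$ be the lengths of the $AB$-cycles of $\tau$ and $g_1,\dots,g_r\in G$ their classes. The following is \cite[Theorem 1]{LMT}, with the signs and the rank one case given in Section 6 of that paper.

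\begin{thm}[Factorization]\label{th:factor}
If $G$ has rank greater than one, then up to a unit of $\Z[G]$,
\[
V_\tau=\Theta_\tau\cdot\prod_{i=1}^r\bigl(1+(-1)^{k_i+1}g_i\bigr).
\]
If $G=\langle u\rangle$, the same holds after possibly multiplying $V_\tau$ by $1\pm u$.
\end{thm}

\subsection{Faces of the Thurston norm ball}
Let $\cone_2(\tau)\subset H_2(M,\partial M)$ be the cone of carried classes, $e_\tau$ the Euler class, and $x$ the Thurston norm. Let $i\colon\Phi\to M$ be the flow graph and $P_\Phi$ its Perron polynomial. The following combines \cite[Theorems 4 and 5]{LMT}.

\begin{thm}[The face theorem]\label{th:face}
For $\alpha\in H_2(M,\partial M)$, the following are equivalent:
\begin{enumerate}
\item $\alpha\in\cone_2(\tau)$,
\item $\langle\gamma,\alpha\rangle\ge0$ for every closed positive transversal $\gamma$,
\item $\langle i_*(c),\alpha\rangle\ge0$ for every $c\in\supp(P_\Phi)$,
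\item $x(\alpha)=-e_\tau(\alpha)$.
\end{enumerate}
These classes form the cone over a possibly empty face $\mathbf F_\tau$ of the Thurston norm ball. Moreover, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $i_*(\supp(P_\Phi))$ lies in an open half-space of $H_1(M)$,
\item some $\eta\in H^1(M)$ is positive on every closed positive transversal,
\item $\tau$ is layered,
\item $\mathbf F_\tau$ is a fibered face.
\end{enumerate}
\end{thm}

\subsection{Earlier work}
The proof of \Cref{th:factor} in \cite{LMT} extracts the binomials by column operations, using reducing families of cycles and $AB$-chains. We instead compare complementary minors, a standard device in the theory of Reidemeister torsion \cite{Mil}. That torsion is relevant is suggested by Parlak's theorem that $\Theta_\tau$ is a twisted Alexander polynomial \cite{Par}. Alfieri and Tsang prove a companion factorization for their anti-veering polynomial \cite{AT}.

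The proof of \Cref{th:face} in \cite{LMT} has three difficult steps. The equivalence of (2) and (3) comes from a study of the stable branched surface and its complementary tubes. The implication (4)$\Rightarrow$(1) rests on Landry's isotopy theorem \cite[Theorem 8.1]{Lan}, which occupies much of a separate paper and was later extended in \cite{LMT3}. The implication (iv)$\Rightarrow$(iii) uses Wise's virtual specialness theorem \cite{Wis} and Agol's RFRS towers \cite{Ago08}. Below, all three steps follow from one statement, \Cref{prop:key}. The model for the theorem is Mosher's result that pseudo-Anosov flows without perfect fits represent faces \cite{Mos}.

Several of our ingredients are borrowed. The rectangle picture is Gu\'eritaud's \cite{Gue}. The layering of the universal cover and the circular order on its cusps are due to Frankel, Schleimer and Segerman \cite{FSS}. We prove what we need in \Cref{sec:cover}, by a condensed form of their argument with rivers. The arcs of \Cref{sec:cycles} stand in for the stable and unstable leaves of \cite{FSS} and the dynamic planes of \cite{LMT2}. Bounding an Euler class one triangle at a time is the Milnor--Wood argument \cite{Woo}, and its equality case has been used to find faces of other norms \cite{Cal}. To our knowledge, the new step is to represent transversals by the cocycles \eqref{eq:cocycle}.

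We do not revisit the comparison with the Teichm\"uller polynomial in \cite{LMT}. Nor do we recover Landry's conclusion about isotopy classes, which \Cref{th:face} does not require. Apart from elementary topology, we quote only the facts in \Cref{sec:norm} and the invariance of Fitting ideals.

\section{Background}\label{sec:background}

Throughout, $M$ is a compact, connected, oriented $3$-manifold with torus boundary, and $\tau$ is a veering triangulation of its interior, truncated when convenient. We write $\pi=\pi_1(M)$, and $\wt\tau$ for the lift of $\tau$ to the universal cover $\wt M$. The boundary components of $\wt M$ are its \define{cusps}, and they form a set $\C$. Homology has real coefficients unless indicated.

\subsection{Veering triangulations}
The faces of $\tau$ are cooriented, hence oriented. Each tetrahedron has two bottom faces meeting in its \define{bottom edge}, two top faces meeting in its \define{top edge}, and four side edges. Each edge $e$ is the bottom edge of one tetrahedron, said to be \define{above} $e$, and the top edge of one tetrahedron. These two tetrahedra divide the faces at $e$ into two \define{sides}, each ordered from lowest to highest by the coorientation.

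Every edge is right or left veering, subject to the following rule. Seen from above, each tetrahedron has vertices $\vE,\vN,\vW,\vS$ in counterclockwise order, with bottom edge $\vW\vE$ and top edge $\vN\vS$. The edges $\vW\vN$ and $\vS\vE$ are right veering, and $\vN\vE$ and $\vW\vS$ are left veering.

Draw the four vertices on the corresponding sides of a rectangle, so that each of the six edges has positive slope if it is right veering and negative slope otherwise (\Cref{fig:rect}). This orders the vertices from west to east and from south to north. The two orders are determined by the tetrahedron, up to the half turn that reverses both.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[gray] (0,0) rectangle (4,2.4);
\coordinate (a) at (0,0.9); \coordinate (b) at (1.4,2.4);
\coordinate (c) at (2.6,0); \coordinate (d) at (4,1.5);
\draw[red,thick,dashed] (a)--(d);
\draw[red,thick] (a)--(b) (c)--(d);
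\draw[blue,thick] (a)--(c) (b)--(d) (b)--(c);
\fill (a) circle (2pt) node[left] {$\vW=1$};
\fill (b) circle (2pt) node[above] {$\vN=2$};
\fill (c) circle (2pt) node[below] {$\vS=3$};
\fill (d) circle (2pt) node[right] {$\vE=4$};
\end{tikzpicture}
\caption{A tetrahedron whose top edge is left veering and whose bottom edge (dashed) is right veering. The numbering is from west to east.}
\label{fig:rect}
\end{figure}

\begin{lemma}\label{lem:orders}
The half turns can be chosen throughout $\wt\tau$ so that adjacent tetrahedra induce the same two orders on their common face. Each element of $\pi$ then preserves both orders everywhere or reverses both everywhere.
\end{lemma}

\begin{proof}
A face has edges of both veers. Let $a$ be the vertex where its two edges of equal veer meet. In any drawing, $a$ is a corner of the smallest rectangle containing the face, since otherwise the third edge would have the same veer. After a half turn $a$ is westmost, and the veer decides whether it is southmost or northmost. There remain two ways to order the other two vertices, and they give opposite orientations. So the face determines both orders up to a half turn. Transporting the orders around an edge preserves the direction of that edge, so there is no holonomy. Since $\wt M$ is simply connected, a consistent choice exists and is unique up to one global reversal.
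\end{proof}

The \define{wide} edge of a face joins its westmost and eastmost vertices, and the \define{tall} edge joins its southmost and northmost vertices. \emph{We always number the vertices of a tetrahedron $1,2,3,4$ from west to east.} Then:
\begin{itemize}
\item The bottom edge is $14$, and the bottom faces are $124$ and $134$. Thus an edge is wide in a face exactly when the face is highest on its side of that edge.
\item The top edge is $23$, and the top faces are $123$ and $234$. Their wide edges $13$ and $24$ are opposite side edges.
\item The side edges whose veer differs from that of the top edge are $12$ and $34$.
\end{itemize}
The same statements hold with top and bottom exchanged, using tall edges and the order from south to north.

\subsection{The dual graph and the flow graph}\label{sec:graphs}
The \define{dual graph} $\Gamma$ has a vertex in each tetrahedron and a directed edge crossing each face upwards. Its directed paths and cycles are called \define{dual paths} and \define{dual cycles}. The dual cycles are closed positive transversals, and every closed positive transversal is homotopic to one. Since $\Gamma$ is connected, with two edges entering and two leaving each vertex, it is strongly connected. It is also a $1$-cycle, and the \define{Euler class} is $e_\tau=-\frac12\langle[\Gamma],\cdot\rangle$.

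The turns $124\to234$ and $134\to123$ divide the edges of $\Gamma$ into cycles, the \define{$AB$-cycles}. The other turns, $124\to123$ and $134\to234$, also divide $\Gamma$ into cycles. These turns preserve the middle vertex of the face, so each of their cycles can be pushed into $\partial M$. Therefore
\begin{equation}\label{eq:closed}
\langle[\Gamma],[S]\rangle=0\quad\text{for every closed surface }S\subset M.
\end{equation}

The \define{flow graph} $\Phi$ has a vertex on each edge of $\tau$, and in each tetrahedron it has directed edges from $14$ to $12$, $23$ and $34$. Its directed cycles are \define{flow cycles}. We identify each edge of $\tau$ with the tetrahedron above it. An edge of $\Phi$ ending at $e$ is then homotopic to a nontrivial dual path that climbs one side of $e$. In particular, every flow cycle is homotopic to a dual cycle.

The \define{Perron polynomial} is $P_\Phi=\det(I-A_\Phi)$, where the entries of the adjacency matrix $A_\Phi$ are formal sums of edges. Expanding the determinant gives the constant $1$ and one term for each nonempty family of disjoint simple flow cycles, with no cancellation. We write $\supp(P_\Phi)\subset H_1(\Phi)$ for the set of these nonconstant terms. It contains all simple flow cycles and consists of sums of them.

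\subsection{Thurston norm}\label{sec:norm}
Every class in $H_2(M,\partial M)=H^1(M)$ is represented by a relative $2$-cycle of weights $w(f)$ on the faces of $\tau$. Such a cycle is also a cocycle on $\Gamma$, and adding boundaries of tetrahedra changes it by a coboundary. The class is \define{carried} if the weights can be chosen nonnegative. We call $\tau$ \define{layered} if it is obtained by stacking tetrahedra on a triangulated surface and gluing the top to the bottom.

The interior of $M$ is hyperbolic \cite[Theorem 1.5]{HRST}. By \cite{thurston}, $x$ is then a norm whose unit ball is a rational polyhedron. Each integral class $\alpha$ is represented by a \define{norm-minimizing} surface $S$, meaning that $-\chi(S)=x(\alpha)$ and every component has negative Euler characteristic. A fiber of a fibration over the circle is norm-minimizing, and its class lies in the open cone over a top-dimensional face. Such faces are called \define{fibered}.

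\section{Relating the two polynomials}\label{sec:polys}

Let $R=\Z[G]$, and suppose that $\tau$ has $n$ tetrahedra, hence $n$ edges and $2n$ faces. The tetrahedra, faces and edges of the universal free abelian cover of $M$ generate free $R$-modules $R^T$, $R^F$ and $R^E$. As bases we take one lift of each tetrahedron, together with its bottom faces and its bottom edge. Define $L\colon R^T\to R^E$ and $L^\triangle\colon R^F\to R^E$ by
\[
L(1234)=[14]-[12]-[23]-[34],\qquad L^\triangle(abc)=[ac]-[ab]-[bc],
\]
where $a,b,c$ run from west to east. The \define{veering polynomial} is $V_\tau=\det L$. The \define{taut polynomial} $\Theta_\tau$ is the greatest common divisor of the $n\times n$ minors of $L^\triangle$.

\begin{proof}[Proof of \Cref{th:factor}]
Define $A\colon R^F\to R^F$ by $A(124)=234$ and $A(134)=123$ in each tetrahedron. Its matrix is monomial, with one cyclic block for each $AB$-cycle, so
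\[
\det(I+A)=\prod_{i=1}^r\bigl(1+(-1)^{k_i+1}g_i\bigr).
\]
If $f_t$ and $f'_t$ are the bottom faces of a basis tetrahedron $t$, then the definitions give
\[
L^\triangle(I+A)f_t=L(t)=L^\triangle(I+A)f'_t.
\]
Let $D$ and $B$ be the $2n\times n$ matrices with columns $(I+A)(f_t-f'_t)$ and $(I+A)f_t$, respectively. Then $L^\triangle D=0$ and $L^\triangle B=L$, and $\det[D\mid B]=\pm\det(I+A)$.

Let $J$ be any set of $n$ basis faces and $P_J\colon R^F\to R^J$ the coordinate projection. We have
\[
\begin{bmatrix}P_J\\ L^\triangle\end{bmatrix}\,[\,D\mid B\,]=\begin{bmatrix}P_JD&P_JB\\0&L\end{bmatrix}.
\]
The determinant of the first factor is, up to sign, the minor of $L^\triangle$ on the columns outside $J$. Take determinants, and then the greatest common divisor over all $J$. Up to a unit, this gives
\begin{equation}\label{eq:minors}
\Theta_\tau\cdot\det(I+A)=\delta\cdot V_\tau,
\end{equation}
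where $\delta$ is the greatest common divisor of the maximal minors of $D$.

It remains to find $\delta$. Each column of $D$ is a signed sum of the four faces of a tetrahedron. So the quotient of $R^T$ by the rows of $D$ has the relations $g^{-1}t=\pm h^{-1}t'$, whenever $gt$ and $ht'$ are adjacent tetrahedra of the cover. The cover is connected, so all the elements $g^{-1}t$ agree up to sign in this quotient. The quotient is thus a cyclic module $R/\mathfrak a$, and $\mathfrak a$ contains $1+g$ or $1-g$ for every $g\in G$.

The Fitting ideal of a module does not depend on its presentation \cite[Chapter 3]{Nor}, so $\mathfrak a$ is generated by the maximal minors of $D$. Hence $\delta$ divides one of the irreducible elements $1\pm u$ for each member $u$ of a basis of $G$. If the basis has two members then $\delta$ is a unit. If it has one then $\delta$ is a unit or an associate of $1\pm u$. Now apply \eqref{eq:minors}.
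\end{proof}

\section{The universal cover and its circular order}\label{sec:cover}

In this section we show that $\wt\tau$ is layered, even when $\tau$ is not, and we use the layers to order the cusps. Both results are from \cite{FSS}.

\subsection{Layers}
A \define{carried polygon} is a finite triangulated ideal polygon with a simplicial map to $\wt\tau^{(2)}$ that preserves the orientation of each triangle. Adjacent triangles then lie on opposite sides of their common edge. We may \define{extend} the polygon across a boundary edge by attaching any face from the other side. If an interior edge is wide in both adjacent triangles, then these are the bottom faces of a tetrahedron, and we may \define{flip up} by replacing them with its top faces. Flipping down is defined similarly.

\begin{lemma}\label{lem:flip}
Any triangle of a carried polygon can be removed by a finite sequence of extensions and upward flips. The same holds for downward flips.
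\end{lemma}

\begin{proof}
For an edge $e$ of the polygon with a chosen side, define $m(e)\ge0$ recursively. If there is no triangle on that side, put $m(e)=0$. Otherwise give the other two edges of that triangle the sides facing away from it, and put
\[
m(e)=\begin{cases}m(u)+m(v)&\text{if $e$ is its wide edge and $u,v$ are the other edges,}\\ 1+m(e')&\text{if its wide edge is $e'\ne e$.}\end{cases}
\]
We claim that moves on the chosen side can make $e$ wide in a triangle on that side, without increasing $m(e)$. The lemma follows: apply the claim to the far side of the wide edge of the given triangle, and then flip.

We induct on $m(e)$. If there is no triangle on the chosen side, attach the highest face on that side. If $e$ is already wide, do nothing. Otherwise $m(e')=m(e)-1$. By induction we can make $e'$ wide on its far side as well, in a triangle whose other edges $u,v$ satisfy $1+m(u)+m(v)\le m(e)$.

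Now flip $e'$. Name the edges so that the flipped quadrilateral has sides $e,u,v,w$ in cyclic order. The wide edges of the two new triangles are opposite sides of this quadrilateral. If they are $u$ and $w$, the new value of $m(e)$ is $1+m(u)$. If they are $e$ and $v$, it is $m(u)+1+m(v)$. So $m(e)$ has not increased, and the triangle at $e$ has moved one step up its side of $e$. After finitely many repetitions it is the highest face, in which $e$ is wide.
\end{proof}

\begin{proposition}\label{prop:layers}
There are triangulated planes $K_j\subset\wt\tau^{(2)}$, $j\in\Z$, each an increasing union of carried polygons and each with vertex set $\C$, such that $K_{j+1}$ is obtained from $K_j$ by flipping up through a tetrahedron $t_j$. Every tetrahedron of $\wt\tau$ occurs exactly once among the $t_j$.
\end{proposition}

\begin{proof}
We grow a carried polygon $Q$, starting from one face. With it we keep a sequence of upward flips leading from $Q$ to a polygon $Q^+$, and a sequence of downward flips leading to a polygon $Q^-$. Flips do not change boundary edges, so an extension of $Q^\pm$ can be applied to all of these polygons at once. Use \Cref{lem:flip} alternately to remove an oldest triangle of $Q^+$ and an oldest triangle of $Q^-$. In the limit we obtain a union $K_0$ of polygons and two infinite sequences of flips, each of which eventually removes every triangle it encounters.

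Gluing in one tetrahedron for each flip gives a connected, ideally triangulated space $M'$ with a simplicial map to the interior of $\wt M$. Each triangle of $M'$ has one tetrahedron above it and one below. As the flips proceed upwards, the triangle on a given side of an edge climbs that side one step at a time. Once it is highest, it can be removed only by flipping the edge itself. The same holds going down. So every edge is interior to the layers containing it, and the tetrahedra around it correspond bijectively to those around its image. The map is therefore a covering, hence a homeomorphism. The ideal vertices of $M'$ are those of $K_0$.
\end{proof}

We call the $K_j$ \define{layers} and call $j$ the \define{time} of $t_j$. Time increases strictly along dual paths in $\wt\tau$. So a \define{dual line}, meaning a bi-infinite dual path, crosses each layer exactly once.

\subsection{Trisections}
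A \define{trisection} of a circularly ordered set is a partition into three nonempty arcs. A triple is \define{rainbow} if it has one point in each arc.

\begin{lemma}\label{lem:polygon}
Label the vertices of a finite triangulated polygon by points of a circularly ordered set, so that every triangle is positively ordered. Then the labels are distinct and occur in circular order around the boundary. Given a trisection, there is exactly one rainbow triangle if all three arcs contain labels, and none otherwise.
\end{lemma}

\begin{proof}
The first statement follows by attaching one triangle at a time, since each new label falls between two consecutive old ones. Sending each vertex to its arc defines a simplicial map to a triangle. This map preserves orientation on rainbow triangles and collapses the others. Its degree, read on the boundary, is $1$ if all three arcs occur and $0$ otherwise.
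\end{proof}

The plane $K_0$ gives $\C$ a circular order. Flips do not change it, so every face of $\wt\tau$ is positively ordered. By \Cref{lem:polygon}, applied to the polygons of $K_0$, no other circular order has this property. Hence \emph{the order is $\pi$-invariant}.

Let $p$ be a trisection of $\C$. By \Cref{lem:polygon}, each layer has exactly one rainbow face. This face changes only when it is flipped, and is then replaced by a top face of the same tetrahedron. So \emph{the rainbow faces of $p$ are exactly the faces crossed by a single dual line $\ell_p$}.

\section{Dual cycles, trisections, and flow cycles}\label{sec:cycles}

Fix a dual cycle $\gamma$ and a dual line $\ell$ covering it. Let $g\in\pi$ be the deck transformation that moves $\ell$ forwards by two periods of $\gamma$. Since $g$ is a square, it preserves both orders of \Cref{lem:orders}. Our goal is the following.

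\begin{proposition}\label{prop:key}
There is a $g$-invariant trisection $p$ of $\C$ such that $g$ translates $\ell_p$ forwards. Moreover, some positive power of $\gamma$ is homotopic to a flow cycle.
\end{proposition}

A set of cusps \define{splits} a simplex if it contains some but not all of its vertices. An arc $X\subset\C$ is \define{western} if it contains the western endpoint of every edge that it splits. It then meets each tetrahedron in an initial segment of $1,2,3,4$. So if $X$ splits a tetrahedron, it splits the bottom edge, and hence the tetrahedra below both bottom faces. Thus being split by a western arc propagates \emph{backwards} along dual paths. \define{Southern} arcs are defined in the same way, and being split by one propagates \emph{forwards}.

\begin{lemma}\label{lem:arcs}
There are a western arc $X$ and a southern arc $Y$, both $g$-invariant, that split every tetrahedron of $\ell$.
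\end{lemma}

\begin{proof}
By symmetry we need only construct $X$. Let $f$ be the face in which $\ell$ crosses $K_j$. Choose a line through $f$ in the dual tree of $K_j$ that crosses the wide edge of every triangle it visits. This line divides $\C$ into two arcs. The two edges it crosses in any triangle share either their western or their eastern endpoint. So all the crossed edges have their western endpoints in the same arc, which we call $X_j$.

Thus $X_j$ satisfies the western condition on the edges of $K_j$. If it does so on $K_{i+1}$, then it does so on the edges $12,23,34$ of $t_i$, hence on all of $t_i$, and hence on $K_i$. So the condition holds on all earlier layers. Since $X_j$ splits $f$, it splits all tetrahedra of $\ell$ before $f$. As $j\to\infty$, a subsequence of the $X_j$ converges pointwise to a western arc splitting every tetrahedron of $\ell$.

Let $X$ be the intersection of all such arcs. Each of them contains the westmost vertex, and misses the eastmost vertex, of every tetrahedron of $\ell$. Arcs missing a common point intersect in an arc, so $X$ is again such an arc. It is $g$-invariant by construction.
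\end{proof}

The ends of $X$ and $Y$ cut the circular order in at most four places, each fixed by $g$. Any three of these cuts define a $g$-invariant trisection. Let $\mathcal P$ be the set of these trisections, and let $Z$ be the set of tetrahedra split by both $X$ and $Y$.

\begin{lemma}\label{lem:climb}
Every $t\in Z$ is joined by a dual path of uniformly bounded length to a tetrahedron of $\ell_p$, for some $p\in\mathcal P$.
\end{lemma}

\begin{proof}
The \emph{type} of a cusp records whether it lies in $X$ and whether it lies in $Y$. If the vertices of a face have three different types, then each of the three gaps between them contains a cut, so the face is rainbow for some $p\in\mathcal P$. It therefore suffices to reach a tetrahedron whose vertices have at least three types.

Suppose that $t$ has only two types. Then $X$ and $Y$ induce the same partition of its vertices. Since $Y$ splits the top edge $23$, the vertices in $X$ are exactly $1$ and $2$. Let $e$ be the edge $12$, and let $t'$ be the tetrahedron above the face $123$. Its bottom edge is the edge $13$ of $t$, so it is split by $X$. It is split by $Y$ by propagation, so $t'\in Z$. If $t'$ also has only two types, then $e$ is again its edge $12$, because both endpoints of $e$ lie in $X$. In that case we repeat. Each repetition climbs one step up a side of $e$, so the number of steps is bounded by the largest edge degree of $\tau$.
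\end{proof}

\begin{proof}[Proof of \Cref{prop:key}]
We first record how to recognize the forward direction.
\begin{enumerate}
\item[$(*)$] Suppose that a dual path leads from $\ell$ to $t$, and a nontrivial dual path leads from $t$ to $g^kt$. Then $k>0$.
\end{enumerate}
Indeed, the translates of the first path show that the time of $g^mt$ tends to $+\infty$ as $m\to+\infty$. The translates of the second show that the time of $g^{km}t$ is strictly increasing in $m\in\Z$.

Apply \Cref{lem:climb} to a tetrahedron of $\ell$. We reach a tetrahedron $t$ of $\ell_p$ for some $p\in\mathcal P$. The line $\ell_p$ is $g$-invariant and $gt\neq t$, so by $(*)$ the tetrahedron $gt$ comes after $t$. This proves the first statement.

For the second, note that $g$ acts as a nontrivial translation on each of the finitely many lines $\ell_p$ with $p\in\mathcal P$. By \Cref{lem:climb}, $Z/\langle g\rangle$ is finite. If $t\in Z$, then $X$ splits one of its edges $12,23,34$. The tetrahedron above that edge is split by $X$, and by $Y$ as well since a dual path leads to it from $t$. So every element of $Z$ has a successor in $Z$ along the lifted flow graph. Following successors from a tetrahedron of $\ell$, we eventually pass through some $t$ and later through some $g^kt$. By $(*)$ we have $k>0$, and the path between them projects to a flow cycle homotopic to $\gamma^{2k}$.
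\end{proof}

\section{Carried classes and the Thurston norm}\label{sec:faces}

We begin with two general facts. The first appears in \cite{LMT} with a proof by Hahn--Banach, and we give the usual shortest path argument.

\begin{lemma}\label{lem:potential}
A class that is nonnegative on all dual cycles is represented by nonnegative weights. A class that is positive on all dual cycles is represented by positive weights.
\end{lemma}

\begin{proof}
Let $w$ represent the class. There are finitely many simple dual cycles, so we can choose $\epsilon\ge0$, positive in the second case, such that $w-\epsilon$ has nonnegative sum along every dual cycle. Let $d(t)$ be the least sum of $w-\epsilon$ along a dual path from a fixed vertex of $\Gamma$ to $t$. If a face $f$ leads from $t$ to $t'$, then $w(f)+d(t)-d(t')\ge\epsilon$. These new weights represent the same class.
\end{proof}

A \define{cusp cocycle} is an alternating, $\pi$-invariant function $c\colon\C^3\to\R$ that vanishes on the boundary of every $4$-tuple. An oriented ideal triangle mapped properly into $M$ lifts to one with three cusps as vertices, so $c$ takes a well-defined value on it.

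\begin{lemma}\label{lem:evaluate}
Suppose that a class $\alpha$ is represented both by weights $w$ and by an ideally triangulated, properly embedded surface $S$. Then for every cusp cocycle $c$,
\[
\sum_{f}w(f)\,c(f)=\sum_{\Delta\subset S}c(\Delta).
\]
\end{lemma}

\begin{proof}
Choose a $\pi$-equivariant function $\kappa\colon\wt M\to\C$, not continuous, that sends each boundary plane to the cusp it represents. Applying $c\circ\kappa$ to the vertices of singular $2$-simplices gives an invariant cocycle vanishing on $\partial\wt M$, and hence a class in $H^2(M,\partial M)$. A truncated ideal triangle is a hexagon. Cut it into a central triangle, with a vertex on each of its three cusps, and three ears. Each ear has two vertices on one cusp, so the cocycle vanishes on it. Both sums are therefore the value of this class on $\alpha$.
\end{proof}

\subsection{Comparing two cocycles}
Let $o$ be the orientation cocycle of $\C$. It is $1$ on positively ordered triples, $-1$ on negatively ordered triples, and $0$ on triples with a repetition. It is a cusp cocycle equal to $1$ on every face, so for weights $w$ representing $\alpha$,
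\begin{equation}\label{eq:euler}
\sum_f w(f)\,o(f)=\langle[\Gamma],\alpha\rangle=-2e_\tau(\alpha).
\end{equation}

For a trisection $p$, let $o_p$ agree with $o$ on rainbow triples and vanish on all others. It satisfies the cocycle identity, because it is pulled back from the orientation cocycle on the set of three arcs. Given a dual cycle $\gamma$, take $g$ and $p$ as in \Cref{prop:key} and put
\begin{equation}\label{eq:cocycle}
c_\gamma=\sum_{h\in\pi/\langle g\rangle}o_{hp}.
\end{equation}

On a lift $\wt f$ of a face $f$, this sum counts the cosets for which $\ell_p$ crosses $h^{-1}\wt f$. That is the number of times the dual cycle $\ell_p/\langle g\rangle$ crosses $f$, and in particular it is finite. The sum is also finite on an arbitrary triple. Indeed, the triple lies in a finite polygon of $K_0$, and by \Cref{lem:polygon}, whenever the triple is rainbow for $hp$, so is one of the faces of that polygon. Thus $c_\gamma$ is a cusp cocycle. Since $\ell_p/\langle g\rangle$ is homotopic to $\gamma^2$,
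\begin{equation}\label{eq:gamma}
\sum_f w(f)\,c_\gamma(f)=2\langle\gamma,\alpha\rangle.
\end{equation}
By construction, $c_\gamma\ge0$ on every positively ordered triple.

\begin{proposition}\label{prop:norm}
Every integral class $\alpha$ satisfies $-e_\tau(\alpha)\le x(\alpha)$. If equality holds, then $\langle\gamma,\alpha\rangle\ge0$ for every dual cycle $\gamma$. If in addition $\alpha$ is the class of a fiber, then $\langle\gamma,\alpha\rangle>0$.
\end{proposition}

\begin{proof}
Let $S$ be a norm-minimizing surface for $\alpha$, and let $S'$ be the union of its components with boundary. Choose any ideal triangulation of $S'$. It has $-2\chi(S')$ triangles. By \eqref{eq:closed}, \eqref{eq:euler} and \Cref{lem:evaluate},
\[
-2e_\tau(\alpha)=-2e_\tau([S'])=\sum_{\Delta\subset S'}o(\Delta)\le-2\chi(S')\le-2\chi(S)=2x(\alpha).
\]
If equality holds, then $S=S'$ and every triangle $\Delta$ is positively ordered. By \eqref{eq:gamma} and \Cref{lem:evaluate},
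\[
2\langle\gamma,\alpha\rangle=\sum_{\Delta\subset S}c_\gamma(\Delta)\ge0.
\]

If $\alpha$ is the class of a fiber, take $S$ to be that fiber, which we may assume is connected. Then $\wt M=\wt S\times\R$, so every cusp is a vertex of the triangulation of $\wt S$. Some finite polygon in $\wt S$ therefore has vertices in all three arcs of $p$. By \Cref{lem:polygon} it contains a rainbow triangle $\Delta$, and $c_\gamma(\Delta)\ge o_p(\Delta)=1$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of \Cref{th:face}]
By \Cref{prop:norm}, homogeneity and continuity, $-e_\tau\le x$ on all of $H_2(M,\partial M)$. So the classes satisfying (4) form the cone over a possibly empty face $\mathbf F_\tau$. This cone is spanned by integral classes, and \Cref{prop:norm} gives (4)$\Rightarrow$(2). \Cref{lem:potential} gives (2)$\Rightarrow$(1).

For (1)$\Rightarrow$(4), note that $\cone_2(\tau)$ is spanned by classes $\alpha$ with nonnegative integral weights $w$. Such weights define a carried surface made of $\sum_f w(f)$ ideal triangles. Hence $x(\alpha)\le\frac12\sum_f w(f)=-e_\tau(\alpha)$, and $\alpha$ lies in the cone over $\mathbf F_\tau$.

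Every flow cycle is homotopic to a dual cycle, and by \Cref{prop:key} every dual cycle has a positive power homotopic to a flow cycle. With the description of $\supp(P_\Phi)$ in \Cref{sec:graphs}, this gives both (2)$\Leftrightarrow$(3) and (i)$\Leftrightarrow$(ii).

Next assume (ii). Positivity on the finitely many simple dual cycles is an open condition, so we may take $\eta$ integral and primitive. Represent it by positive weights, using \Cref{lem:potential}. In the corresponding infinite cyclic cover, these weights integrate to a function $h$ on tetrahedra. This function increases strictly along dual paths, and a generator of the deck group increases it by $1$. After a small equivariant perturbation, $h$ is injective. For a real number $s$ not in its image, consider the finitely many faces leading from a tetrahedron with $h<s$ to one with $h>s$. The two sides of any edge are dual paths with the same endpoints, so they contain the same number of these faces, either $0$ or $1$. The faces therefore form a triangulated surface, which changes by one upward flip each time $s$ passes a value of $h$. So the cover is a stack of tetrahedra on this surface, and $\tau$ is its quotient by the deck group. This proves (iii).

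If $\tau$ is layered, the surface on which it is stacked is a carried fiber. Its class lies both in the cone over $\mathbf F_\tau$ and in the open cone over a fibered face, so the two faces coincide. This proves (iii)$\Rightarrow$(iv). Finally, if $\mathbf F_\tau$ is fibered, then some fiber satisfies (4). By \Cref{prop:norm} its class is positive on every dual cycle, which proves (iv)$\Rightarrow$(ii).
\end{proof}

\begin{thebibliography}{LMT24b}

\bibitem[Ago08]{Ago08} I.~Agol, \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008), 269--284.

\bibitem[Ago11]{Ago11} I.~Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Topology and geometry in dimension three, Contemp. Math. \textbf{560}, Amer. Math. Soc., 2011, 1--17.

\bibitem[AT25]{AT} A.~Alfieri and C.~C. Tsang, \emph{Heegaard Floer theory and pseudo-Anosov flows I: Generators and categorification of the zeta function}, arXiv:2504.15420.

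\bibitem[Cal09]{Cal} D.~Calegari, \emph{Faces of the scl norm ball}, Geom. Topol. \textbf{13} (2009), 1313--1336.

\bibitem[FSS19]{FSS} S.~Frankel, S.~Schleimer and H.~Segerman, \emph{From veering triangulations to link spaces and back again}, arXiv:1911.00006.

\bibitem[Gu\'e16]{Gue} F.~Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. \textbf{9} (2016), 957--983.

\bibitem[HRST11]{HRST} C.~D. Hodgson, J.~H. Rubinstein, H.~Segerman and S.~Tillmann, \emph{Veering triangulations admit strict angle structures}, Geom. Topol. \textbf{15} (2011), 2073--2089.

\bibitem[Lan22]{Lan} M.~P. Landry, \emph{Veering triangulations and the Thurston norm: homology to isotopy}, Adv. Math. \textbf{396} (2022); arXiv:2006.16328.

\bibitem[LMT23]{LMT2} M.~P. Landry, Y.~N. Minsky and S.~J. Taylor, \emph{Flows, growth rates, and the veering polynomial}, Ergodic Theory Dynam. Systems \textbf{43} (2023); arXiv:2107.04066.

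\bibitem[LMT24a]{LMT} M.~P. Landry, Y.~N. Minsky and S.~J. Taylor, \emph{A polynomial invariant for veering triangulations}, J. Eur. Math. Soc. \textbf{26} (2024). Theorem numbers refer to arXiv:2008.04836.

\bibitem[LMT24b]{LMT3} M.~P. Landry, Y.~N. Minsky and S.~J. Taylor, \emph{Transverse surfaces and pseudo-Anosov flows}, arXiv:2406.17717.

\bibitem[Mil62]{Mil} J.~Milnor, \emph{A duality theorem for Reidemeister torsion}, Ann. of Math. \textbf{76} (1962), 137--147.

\bibitem[Mos92]{Mos} L.~Mosher, \emph{Dynamical systems and the homology norm of a $3$-manifold II}, Invent. Math. \textbf{107} (1992), 243--281.

\bibitem[Nor76]{Nor} D.~G. Northcott, \emph{Finite free resolutions}, Cambridge Tracts in Math. \textbf{71}, Cambridge Univ. Press, 1976.

\bibitem[Par23]{Par} A.~Parlak, \emph{The taut polynomial and the Alexander polynomial}, J. Topol. \textbf{16} (2023), 720--756.

\bibitem[Thu86]{thurston} W.~P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

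\bibitem[Wis21]{Wis} D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. \textbf{209}, Princeton Univ. Press, 2021.

\bibitem[Woo71]{Woo} J.~W. Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. \textbf{46} (1971), 257--273.

\end{thebibliography}

\end{document}
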